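# A sharp bound for the minimum rank distance from the zeros of the zeta function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanco-Chacón, Byrne, Duursma and Sheekey bounded the minimum distance of an $m\times n$ rank-metric code in terms of $q$, $m$ and the reciprocal roots of its zeta polynomial. We give a bound in terms of the same data that is never weaker. For almost all square codes it equals the minimum distance, whereas the earlier bound is at least $n-2$. We also show that the Riemann hypothesis for a rank-metric code implies the Gilbert–Varshamov bound. Finally, we find the asymptotic probability that a random symplectically self-dual code satisfies the Riemann hypothesis. For $n\times n$ codes it tends to $1$ along a set of even $n$ of density $1-1/\sqrt2$, and to $0$ along a set of density $1/\sqrt2$.

## 1. Introduction

Throughout, $n\le m$, $Q=q^m$ and $[j]=(q^j-1)/(q-1)$. A *code* is a subspace $C\le\mathbb F_q^{m\times n}$ of dimension $k$, with $0<k<mn$. It has minimum rank distance $d$ and contains $W_j$ words of rank $j$. Its trace dual $C^\perp$ has minimum distance $d^\perp$. The zeta polynomial of $C$, recalled in Section 2, is written

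$$P(T)=p_0\prod_{i=1}^r(1-\alpha_iT),\qquad a=-\sum_i\alpha_i .$$

We say that $C$ satisfies the *Riemann hypothesis* (RH) if $|\alpha_i|=\sqrt Q$ for all $i$.

### Previous results

Blanco-Chacón, Byrne, Duursma and Sheekey [1] introduced $P$ and showed that $P$, together with $n$ and $d$, determines the weight enumerator [1, Theorem 4.9]. For $d<n$ they proved [1, Theorem 5.6]

$$d\le U_0:=\log_q\big((a+Q+1)(q-1)+1\big)-1 .$$

This is the analogue of Duursma's bound for the Hamming metric [4]. Byrne, Cotardo and Ravagnani [3] extended the zeta function to generalized rank weights. I know of no improvement of $U_0$.

The bound $U_0$ uses only $q$, $m$ and the zeros, which are invariant under averaged puncturing and shortening. We keep this restriction. If $n$ and $k$ are both given as well, $d$ can be read off from (4) below.

On the location of the zeros, [1, Section 7] reports experiments with formally self-dual codes. Some satisfy RH and others have pairs of real zeros, and making these observations precise is left open. In the Hamming metric, Kasparian and Marinov [6] showed that RH bounds $q$ in terms of $k$ and $d$. Theorem 3 is a rank-metric counterpart of their result. The minimum distance of random rank-metric codes was studied by Loidreau [8].

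### The new bound

Suppose $r\ge2$, and put

$$h=\prod_i(1-\alpha_i),\qquad h^\perp=\prod_i(1-Q/\alpha_i).$$

Call a pair of integers $(n',d')$ *admissible* if

* $d'\ge1$ and $d'+r-1\le n'\le m$;
* $[d'+1]\le a+Q+1$;
* $[m]{n'\brack d'}/h$ and $[m]{n'\brack d'+r-2}/h^\perp$ are positive integers.

Let $U$ be the largest $d'$ in an admissible pair. Also put

$$U_1=\frac m2+2-r+\sqrt{\frac{m^2}4+m+2-\log_qh^\perp}.$$

Both depend only on $q$, $m$ and the $\alpha_i$. Computing $U$ needs exact values, while $U_1$ can be applied with any lower estimate for $h^\perp$.

**Theorem 1.** *For every code with $r\ge2$, the pair $(n,d)$ is admissible, and $d\le U\le\min(U_0,U_1)$.*

Theorem 1 is elementary. The main result is that it is sharp. In asymptotic statements, $q$ and $K\ge1$ are fixed, $n\to\infty$, and $n\le m\le Kn$. "Whp" means with probability tending to $1$.

**Theorem 2.** *Choose $k$ uniformly in $\{1,\dots,mn-1\}$, and then $C$ uniformly among the codes of dimension $k$.*

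*(a) Whp $r\ge2$ and $U_0\ge m-2$.*

*(b) $U-d$ is bounded in probability, and $\Pr(U=d)\ge n/m-o(1)$.*

*(c) If $m=n$, then whp $(n,d)$ is the only admissible pair. In that case $U=d$, and $q$, $m$ and the zeros alone determine the weight enumerator.*

*(d) If $m=n$ and $k$ is instead prescribed, with $k/n^2\to R\in(0,3/4)$, then whp*

$$U_1\le d+\frac{2\sqrt{1-R}}{2\sqrt{1-R}-1}+o(1).$$

For example, almost all square codes of rate near $1/2$ have $d\approx0.293\,n$ and

$$U_0\ge n-2,\qquad \lfloor U_1\rfloor\le d+3,\qquad U=d .$$

### The Riemann hypothesis

The expected number of words of rank $j$ in a random code has order $q^{k-(m-j)(n-j)}$. The next theorem therefore says that RH forces the Gilbert–Varshamov distance.

**Theorem 3.** *If $m\ge14$ and $C$ satisfies RH, then $(m-d)(n-d)\le k+1$.*

Now let $n$ be even and let $J$ be an invertible alternating $n\times n$ matrix. Then $\langle Y,Z\rangle=\operatorname{Tr}(YJZ^t)$ is a symplectic form. A *Lagrangian code* is a code equal to its own orthogonal complement for this form. It has $k=mn/2$ and $C^\perp=CJ$, so it is formally self-dual. Put

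$$\mu_j={n\brack j}Q^{j-n/2},\qquad \delta=\min\{j:\mu_j\ge1/n\},\qquad \lambda=\frac{\mu_\delta}{q-1}.$$

**Theorem 4.** *For a uniformly random Lagrangian code,*

$$\Pr(\mathrm{RH})=e^{-\lambda}+\operatorname{erf}\sqrt{\frac{\lambda}{2Q}}+o(1).$$

*Whp, either RH holds or exactly two zeros lie off the critical circle, and those two are real.*

**Corollary 5.** *Let $m=n$ be even, let $\theta$ be the fractional part of $n/\sqrt2$, and fix $\varepsilon>0$. A random Lagrangian code violates RH whp if $\varepsilon\le\theta\le1/\sqrt2-\varepsilon$. It satisfies RH whp if $1/\sqrt2+\varepsilon\le\theta\le1-\varepsilon$. In the second case its distance is whp the least that Theorem 3 allows.*

Since $\theta$ is equidistributed as $n$ runs over the even integers, this gives the densities stated in the abstract.

## 2. Proofs of Theorems 1 and 3

Let $\gamma=\prod_{i\ge1}(1-q^{-i})^{-1}<3.47$. Let $S_j$ be the set of matrices of rank $j$, so that $|S_j|={n\brack j}\prod_{i=0}^{j-1}(Q-q^i)$. We use the standard estimates

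$$1\le \frac{{n\brack j}}{q^{j(n-j)}}<\gamma,\qquad \gamma^{-1}<\frac{|S_j|}{q^{mn-(m-j)(n-j)}}<\gamma. \tag{1}$$

A *point* is a one-dimensional subspace of $\mathbb F_q^{m\times n}$.

We first recall the basic identities of [1]. For $0\le j\le n$, let $\beta_j$ be the average, over $j$-dimensional $V\le\mathbb F_q^n$, of the number of words of $C$ with row space in $V$. Thus

$$\beta_j=\sum_{t\le j}W_t{j\brack t}\Big/{n\brack t}. \tag{2}$$

Put $\beta_j=1$ for $j<0$ and $\beta_j=q^kQ^{j-n}$ for $j>n$. The zeta polynomial is

$$P(T)=\sum_{u\ge0}\Delta_{d+u}T^u,\qquad \Delta_j=\frac{\beta_j-(Q+1)\beta_{j-1}+Q\beta_{j-2}}{Q-1}.$$

By (2), $\Delta_j=0$ for $j<d$, and $p_0=\Delta_d=W_d/\big((Q-1){n\brack d}\big)$. The sum of all $\Delta_j$ telescopes, giving $P(1)=1$.

The duality formula [9, Lemma 28] gives $\beta_j=q^kQ^{j-n}\beta^\perp_{n-j}$. With our conventions this holds for all integers $j$. Hence

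$$\Delta_j=q^kQ^{j-n-1}\Delta^\perp_{n+2-j}. \tag{3}$$

It follows that $r=n+2-d-d^\perp$, that the reciprocal roots for $C^\perp$ are the numbers $Q/\alpha_i$, and that

$$P(1/Q)=q^kQ^{d-n-1}. \tag{4}$$

Since $P(1)=1$, we have $p_0=1/h$, and similarly for the dual. The numbers of points of minimum rank in $C$ and in $C^\perp$ are therefore

$$\frac{W_d}{q-1}=\frac{[m]}{h}{n\brack d},\qquad \frac{W^\perp_{d^\perp}}{q-1}=\frac{[m]}{h^\perp}{n\brack d+r-2}. \tag{5}$$

Finally, for $d<n$, (2) gives

$$a+Q+1=\frac{\beta_{d+1}-1}{\beta_d-1}=[d+1]+\frac{W_{d+1}/{n\brack d+1}}{W_d/{n\brack d}}. \tag{6}$$

**Proof of Theorem 1.** We have $d<d+r-1\le n$, so (5) and (6) show that $(n,d)$ is admissible. The second admissibility condition says exactly that $d'\le U_0$. With $y=d'+r-2$, the third condition and (1) give

$$h^\perp\le[m]{n'\brack y}<2q^{m-1}\cdot4q^{y(m-y)}\le q^{m+2+y(m-y)}.$$

Thus $(y-m/2)^2<m^2/4+m+2-\log_qh^\perp$, and so $d'<U_1$. ∎

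**Proof of Theorem 3.** By (5), $0<h\le[m]{n\brack d}$. By (4) and (1),

$$0<\prod_i(1-\alpha_i/Q)=hP(1/Q)<\gamma\,q^{k-(m-d)(n-d)}.$$

Under RH the product is at least $(1-q^{-m/2})^r\ge1-m2^{-m/2}>0.89$. Hence $q^{(m-d)(n-d)-k}<3.47/0.89<q^2$. ∎

## 3. The number of words of low rank

The next lemma uses the method of moments. For the Hamming metric, compare [5, 7].

**Lemma 6.** *Fix $\varepsilon>0$. Let $C$ be uniform among the codes of a given dimension $k\ge\varepsilon n^2$, or uniform among the Lagrangian codes. Let $\varepsilon n\le j\le(1-\varepsilon)n$, and let $X$ count the points of rank $j$ in $C$. Suppose $\ell:=\mathbb EX\le q^{3Kn}$.*

*If $\ell\to\ell_0<\infty$, then $X$ converges in law to $\mathrm{Poisson}(\ell_0)$. If $\ell\to\infty$, then $(X-\ell)/\sqrt\ell$ converges in law to a standard normal variable.*

**Proof.** Call a quantity *negligible* if it is $O(q^{-cn^2})$ for some fixed $c>0$. Let $Y,Y',Z$ be independent and uniform on $S_j$.

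Let $A$ and $B$ be independent uniform matrices of sizes $m\times j$ and $j\times n$. Their product has rank $j$ with probability greater than $1/16$, and is then uniform on $S_j$. So

$$\mathbb EF(Y)\le16\,\mathbb EF(AB)\quad\text{for all }F\ge0. \tag{7}$$

We need three estimates.

(i) *Outside an event of negligible probability, $\operatorname{rk}(Y+Y')\ge j+\varepsilon n/2$.*

By (7) we may replace $Y+Y'$ by a product $A'B'$ of uniform matrices with inner dimension $2j$. By (1), a uniform matrix falls short of full rank by at least $s$ with probability $O(q^{-s^2})$. Apply this with $s=\varepsilon n/4$, first to $B'$ and then to the restriction of $A'$ to the column space of $B'$. Since $\min(2j,n)\ge j+\varepsilon n$, the claim follows.

(ii) *$\Pr(Y+Y'+Z_0\in S_j)$ is negligible, uniformly in the matrix $Z_0$.*

Given its rank $i$, the sum $Y+Y'$ is uniform on $S_i$. For $i\ge j$, (1) gives $|S_j|/|S_i|\le16q^{-(i-j)^2}$. Now use (i).

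(iii) *In the symplectic case, $\mathbb E f(Y)g(Z)\psi(\langle Y,Z\rangle)$ is negligible, uniformly over functions $|f|,|g|\le1$ and nontrivial additive characters $\psi$.*

Averaging over $A$ first shows that $\mathbb E\psi(\langle Z_0,AB\rangle)=q^{-j\operatorname{rk}Z_0}$. By Cauchy–Schwarz and (7), the squared modulus of the expectation in (iii) is at most

$$\mathbb E_Z\big|\mathbb E_Yf(Y)\psi(\langle Y,Z\rangle)\big|^2\le16\,\mathbb E\,q^{-j\operatorname{rk}(Y-Y')}.$$

This is negligible by (i).

Now fix $t$. The factorial moment $\mathbb E\,X(X-1)\cdots(X-t+1)$ is the expected number of $t$-tuples of distinct points of rank $j$ in $C$. Let $\pi$ be the probability that a given point lies in $C$, and consider $s\le t$ linearly independent points.

In the first ensemble they all lie in $C$ with probability

$$\prod_{i=0}^{s-1}\frac{q^k-q^i}{q^{mn}-q^i}=\pi^s(1+O(q^{-k})).$$

In the Lagrangian ensemble the probability is $0$ unless they are pairwise orthogonal. If they are, it is

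$$\prod_{i=0}^{s-1}\frac1{q^{k-i}+1}=q^{\binom s2}\pi^s(1+O(q^{-k})).$$

Among all $t$-tuples of points of rank $j$, a negligible proportion are dependent. The proportion that are pairwise orthogonal is $q^{-\binom t2}$ up to a negligible error. To see this, expand the indicator in additive characters. In each nontrivial term, choose a pair that occurs nontrivially, fix the other variables, and apply (iii). In both ensembles the independent tuples therefore contribute $\ell^t$, with negligible relative error.

Next consider tuples of distinct points spanning a space of dimension $s<t$. There are $O(1)$ ways to choose the positions of a basis and the coefficients expressing the other points in it. Each other point has at least two nonzero coefficients. By (ii), these tuples contribute a negligible multiple of $\ell^s$.

Since $\ell\le q^{3Kn}$, each fixed factorial moment differs negligibly from that of $\mathrm{Poisson}(\ell)$. For the same reason, so does each fixed central moment. Both conclusions follow by the method of moments. ∎

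## 4. Quotients of Gaussian binomials

Let $\mathcal B=\{1/i,\ 1-1/i: i\ge1\}$. This is a closed null set containing $0$, $1/2$ and $1$. Fix $\varepsilon>0$, and call an integer $w\in[0,n]$ *generic* if

* $w/n$ has distance at least $\varepsilon$ from $\mathcal B$;
* $\gcd(w+i,n+j)\le\sqrt n$ whenever $|i|,|j|\le\log n$.

By the divisor bound, only $n^{1/2+o(1)}$ values of $w$ fail the second condition.

**Lemma 7.** *Let $w$ be generic and $0\le w'\le n'\le Kn$. Let $D$ be the denominator of ${n'\brack w'}/{n\brack w}$ in lowest terms.*

*(a) If $D\le q^{3Kn}$, then $n'=n+O(1)$, and either $w'=w+O(1)$ or $w'=n-w+O(1)$. The constants depend only on $q,K,\varepsilon$.*

*(b) Suppose $n'=n+O(1)$ and $w'=w+O(1)$. If $w'>w$ or $n'<n$, then $D\ge q^{w-O(\sqrt n)}$.*

**Proof.** We use Landau's step functions for factorial ratios; see [2]. In terms of cyclotomic polynomials,

$${n\brack w}=\prod_e\Phi_e(q)^{\lfloor n/e\rfloor-\lfloor w/e\rfloor-\lfloor(n-w)/e\rfloor}.$$

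Recall the following classical facts. If $q$ has order $e$ modulo a prime $p$, then $p\mid\Phi_f(q)$ only when $f=ep^i$. If also $i\ge1$ and $f>2$, then $p^2\nmid\Phi_f(q)$.

Let $\Psi_e$ be the part of $\Phi_e(q)$ composed of primes modulo which $q$ has order $e$. For $e>2$,

$$\Psi_e\ge\Phi_e(q)/e\ge q^{\varphi(e)}/(4e).$$

The primes dividing $\Psi_e$ exceed $e$. So if $e^2>Kn$, then $\Psi_e$ is coprime to every other $\Phi_f(q)$ with $f\le Kn$.

Call $e$ a *pole* if $\Phi_e$ has negative exponent in ${n'\brack w'}/{n\brack w}$. The product of the $\Psi_e$ over all poles $e>\sqrt{Kn}$ divides $D$. Since $\varphi(e)\gg e/\log\log e$, the hypothesis of (a) implies:

$$\text{for each fixed }c>0\text{ there are }O(\log\log n)\text{ poles }e\ge cn. \tag{8}$$

To prove (a), it suffices to show that every sequence of instances with $n\to\infty$ has a subsequence on which the conclusion holds. So assume $w/n\to\eta\notin\mathcal B$, $n'/n\to\nu$ and $w'/n\to\eta'$.

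*Step 1: $\nu=1$ and $\eta'\in\{\eta,1-\eta\}$.* Consider the $\{0,1\}$-valued functions

$$f(t)=\lfloor t\rfloor-\lfloor\eta t\rfloor-\lfloor(1-\eta)t\rfloor,\qquad g(t)=\lfloor\nu t\rfloor-\lfloor\eta't\rfloor-\lfloor(\nu-\eta')t\rfloor .$$

Call $t>0$ regular if none of the six arguments is a positive integer. If $f(t)=1$ and $g(t)=0$ at a regular $t$, then for large $n$ every $e$ with $n/e$ close to $t$ is a pole. This contradicts (8). So $f\le g$ at regular points. In particular $g$ is not identically zero, and so $0<\eta'<\nu$.

Fix a regular $t$. By Dirichlet's simultaneous approximation theorem, there are arbitrarily large $\tau$ at which all six arguments are as close to integers as we wish. For such $\tau$, the point $\tau-t$ is regular, $f(\tau-t)=1-f(t)$ and $g(\tau-t)=1-g(t)$. Hence $f(t)\ge g(t)$ as well, so $f=g$ at all regular points.

The first interval on which $g=1$ has endpoints $1/\nu$ and $1/\max(\eta',\nu-\eta')$. Comparing it with the corresponding interval for $f$ completes the step.

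*Step 2: the differences are $O(\log\log n)$.* Replacing $w'$ by $n'-w'$ if necessary, assume $\eta'=\eta$. Write

$$\frac{{n'\brack w'}}{{n\brack w}}=\frac{[n']!}{[n]!}\cdot\frac{[w]!}{[w']!}\cdot\frac{[n-w]!}{[n'-w']!}=\frac{\prod_{i\in I}[i]}{\prod_{j\in I'}[j]}, \tag{9}$$

cancelling within each of the three fractions. Then $|I|=|I'|=:L$, and the differences $|n'-n|$ and $|w'-w|$ are at most $L$.

The indices from the three fractions are asymptotic to $n$, $\eta n$ and $(1-\eta)n$. Since $\eta\notin\mathcal B$, no ratio of two of $1,\eta,1-\eta$ is an integer. Any $i\in I$ and $j\in I'$ come from different fractions, so $j\nmid i$ for large $n$. Thus $I'$ consists of $L$ distinct poles, and (8) gives $L=O(\log\log n)$.

*Step 3: the differences are bounded.* The gcd condition now gives $\gcd(i,j)\le\sqrt n$ for $i\in I$ and $j\in I'$. For indices near $n-w$, use

$$\gcd(w+s,\,n-w+t)=\gcd(w+s,\,n+s+t),$$
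$$\gcd(n-w+s,\,n+t)=\gcd(w+t-s,\,n+t).$$

Since $\gcd([i],[j])=[\gcd(i,j)]$, we obtain

$$D\ge q^{L\varepsilon n/2-L^2\sqrt n}.$$

With $L=O(\log\log n)$ and $D\le q^{3Kn}$, this forces $L=O(1)$. This proves (a).

For (b), use (9) with $L=O(1)$. The denominator contains $[w+1]$ or $[n]$. That factor has gcd at most $q^{\sqrt n}$ with each of the $L$ factors of the numerator. ∎

## 5. Proof of Theorem 2

Put $\kappa(w)=w(w+m-n)$. By (1), for $0\le w<n$ the expected number of points of rank $n-w$ in $C$ has order $q^{k-\kappa(w)}$. The events that two distinct points lie in $C$ are negatively correlated. So the variance of such a count is at most its mean.

Define $u$ and $v$ by

$$\kappa(u)\le k<\kappa(u+1),\qquad \kappa(v)\le mn-k<\kappa(v+1).$$

Call $k$ *good* if $u$ and $v$ are generic and all four inequalities hold with a margin of at least $\sqrt n$. Each value of $u$ or $v$ accounts for at most $2m$ values of $k$. Hence the upper limit of the proportion of $k$ that are not good tends to $0$ with $\varepsilon$. It suffices to work uniformly over good $k$, with $\varepsilon$ fixed.

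By Markov's and Chebyshev's inequalities, whp

$$d=n-u,\qquad d^\perp=n-v,\qquad r-2=u+v-n. \tag{10}$$

Moreover $u+v-n\to\infty$. Otherwise $u+v\le n+O(1)$ along a subsequence, and then

$$mn<\kappa(u+1)+\kappa(v+1)\le\kappa(u)+\kappa(n-u)+O(n)=mn-2u(n-u)+O(n).$$

This is impossible for generic $u$.

**(a)** We have just shown that $r\ge2$ whp. By Chebyshev's inequality, $W_{n-u}$ and $W_{n-u+1}$ are whp asymptotic to their means. The last term in (6) is then asymptotic to $Q-q^{n-u}\sim Q$. So $a+Q+1\ge Q/2\ge[m-1]$, which gives $U_0\ge m-2$.

**(b)** Let $X$ count the points of rank $n-u$ in $C$, and $X^\perp$ the points of rank $n-v$ in $C^\perp$. Their means tend to infinity and are $O(q^{2m})$. So whp (10) holds and $1\le X,X^\perp\le q^{3Kn}$. Assume this.

For an admissible pair $(n',d')$, put $u'=n'-d'$ and $v'=d'+r-2$. Then

$$v'-v=d'-d,\qquad u'+v'-n'=u+v-n. \tag{11}$$

By (5), admissibility implies that

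$$X{n'\brack u'}\Big/{n\brack u}\quad\text{and}\quad X^\perp{n'\brack v'}\Big/{n\brack v}$$

are integers. So the denominators of the two quotients of binomials divide $X$ and $X^\perp$ respectively. Lemma 7(a) applies to both, and in particular $n'=n+O(1)$.

We cannot have both $u'=n-u+O(1)$ and $v'=n-v+O(1)$, since (11) would then give $u+v-n=O(1)$. So one of $u'-u$ and $v'-v$ is bounded, and by (11) both are. Thus $U-d=O(1)$ whp, with a constant depending on $\varepsilon$. This proves that $U-d$ is bounded in probability.

Suppose in addition that

$$mn-k-\kappa(v)\le2v-n^{3/4}. \tag{12}$$

Summing over $v$ shows that (12) holds for $n^2-O(n^{7/4})$ values of $k$. This is a proportion $n/m-o(1)$.

If $U>d$, some admissible pair has $v'>v$. By Lemma 7(b), $X^\perp$ is then a multiple of one of $O(1)$ integers $D\ge q^{v-O(\sqrt n)}$. This list of integers does not depend on $C$.

Put $\ell=\mathbb EX^\perp$. By (12), $\sqrt\ell=O(q^{v-n^{3/4}/2})$, so $D/\sqrt\ell\to\infty$. For fixed $s$, the interval $[\ell-s\sqrt\ell,\ell+s\sqrt\ell]$ therefore eventually contains at most one multiple of $D$. By Lemma 6 and the continuity of the normal distribution, $\max_x\Pr(X^\perp=x)\to0$. With Chebyshev's inequality, this gives

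$$\Pr(D\mid X^\perp)\le s^{-2}+o(1).$$

Since $s$ is arbitrary, $U=d$ whp for good $k$ satisfying (12).

**(c)** If $m=n$, both (12) and its counterpart $k-\kappa(u)\le2u-n^{3/4}$ hold for a proportion $1-o(1)$ of all $k$. Every admissible pair has $n'\le n$. By (11), an admissible pair other than $(n,d)$ has $n'<n$, or $v'>v$, or $u'>u$. Lemma 7(b) and the argument just given exclude the first two cases using $X^\perp$, and the third using $X$. The statement about the weight enumerator follows from [1, Theorem 4.9].

**(d)** Now let $v$ be the largest integer with $v^2\le n^2-k-\sqrt n$. Then $v/n\to\sqrt{1-R}>1/2$. By Chebyshev's inequality, whp $y:=n-d^\perp\ge v$. The same argument for $C$ gives $d\le n-\sqrt k+O(1)$, so $r\ge2$.

Let $X^\perp$ count the points of minimum rank in $C^\perp$. Markov's inequality, applied to all points of rank at most $n-v$, gives $X^\perp\le q^{2v+2\sqrt n}$ whp.

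By (5) and (1), $h^\perp\ge q^{n-1+y(n-y)}/X^\perp$. Since $d=y+2-r$,

$$U_1-d\le\sqrt{(y-n/2)^2+3+\log_qX^\perp}-(y-n/2)\le\frac{3+2v+2\sqrt n}{2v-n}.$$

The right side tends to the stated constant. ∎

## 6. Proofs of Theorem 4 and Corollary 5

**Lemma 8.** *For a uniform Lagrangian code and $0\le j\le n$,*

$$\mathbb E\beta_j=1+\frac{Q^j-1}{Q^{n/2}+1},\qquad \operatorname{Var}\beta_j=O\Big(Q^{j-n/2}\Big/{n\brack j}\Big).$$

**Proof.** A point lies in $C$ with probability $\pi=1/(q^k+1)$, which gives the mean.

Put $\pi'=1/(q^{k-1}+1)$. Let $N$ be the $0/1$ matrix, indexed by points, that records orthogonality. Its diagonal entries are $1$. The indicators that the points lie in $C$ have covariance matrix

$$\Sigma=\pi(1-\pi')I+\pi\pi'N-\pi^2\mathbf 1\mathbf 1^t .$$

We have $\Sigma\mathbf 1=0$, because $|C|$ is constant. Counting the points on one or two hyperplanes gives $N^2=q^{2k-2}I+[2k-2]\mathbf 1\mathbf 1^t$. So $N$ has eigenvalues $\pm q^{k-1}$ on $\mathbf 1^\perp$, and all eigenvalues of $\Sigma$ are at most $2\pi$.

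Let $f(Y)$ be the probability that a uniform $j$-space $V$ contains the row space of $Y$. Then $\beta_j=\sum_{Y\in C}f(Y)$, so

$$\operatorname{Var}\beta_j\le2\pi(q-1)\sum_Yf(Y)^2.$$

For independent uniform $j$-spaces $V,V'$,

$$\sum_Yf(Y)^2=\mathbb E\,Q^{\dim(V\cap V')}={n\brack j}^{-1}\sum_i{j\brack i}{n-j\brack i}q^{i^2}Q^{j-i}.$$

By (1) and $m\ge n$, the $i$-th summand is at most $16Q^jq^{-i^2}$. ∎

**Lemma 9.** *Let $F(z)=\sum_{i=0}^{2g}f_iz^i$ be real, with $g\ge2$, $f_i=f_{2g-i}$ and $f_0>0$. Put $s=\sum_{i=2}^{2g-2}|f_i|$.*

*(a) If $f_0>|f_1|+s$, all zeros of $F$ lie on the unit circle.*

*(b) If $(t-2t^{2g-1})|f_1|>f_0+s$ for some $t\in(0,1)$, exactly two zeros lie off the unit circle, and they are real.*

**Proof.** This is the usual sign-change argument. The real function $e^{-igx}F(e^{ix})$ differs by at most $s$ from

$$2f_0\cos gx+2f_1\cos(g-1)x .$$

In case (a) it alternates in sign at the extrema of $\cos gx$, which gives $2g$ zeros on the circle.

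In case (b) we have $|f_1|>f_0+s$. The function then alternates at the extrema of $\cos(g-1)x$, which gives $2g-2$ zeros. Also $F(0)>0>F(-t\operatorname{sgn}f_1)$. So $F$ has a real zero in $(-1,1)$, and its reciprocal is the last zero. ∎

**Proof of Theorem 4.** Below, $c>0$ denotes a small constant depending only on $q$ and $K$.

*The parameters.* The number $\mu_j$ has order $q^{j(n-j)-m(n/2-j)}$, and $\mu_{j+1}/\mu_j=Q[n-j]/[j+1]$. It follows that, for large $n$,

$$\frac n4\le\delta\le\Big(\frac12-\frac1{8K}\Big)n+1,\qquad \frac1{qn}\le\lambda=O\big(q^{m+n-2\delta}/n\big). \tag{13}$$

The expected number of nonzero words of rank less than $\delta$ is at most $\sum_{j<\delta}\mu_j=O(1/n)$. So whp $d\ge\delta$.

Let $X$ count the points of rank $\delta$ in $C$. By the formula for $|S_\delta|$ and (13),

$$\mathbb EX=\lambda(1+O(q^{\delta-m}))=\lambda+o(\sqrt\lambda).$$

Thus Lemma 6 applies with $\lambda$ in place of $\ell$. By passing to subsequences, we may assume that $\lambda\to\lambda_0$ and $\lambda/Q\to\sigma$, with both limits in $[0,\infty]$.

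*The count is not too close to $\lambda$.* We claim that whp

$$|X-\lambda|\ge\sqrt\lambda/n. \tag{14}$$

If $\lambda_0=0$, then $X=0$ whp, and (14) follows from (13). If $\lambda_0=\infty$, it follows from Lemma 6.

Otherwise, since ${n\brack\delta}\sim\gamma q^{\delta(n-\delta)}$, we have $\lambda_0=\gamma q^e/(q-1)$ for some integer $e$. The number $\gamma$ is irrational. Indeed, Euler's identity gives $1/\gamma=\sum_{i\in\mathbb Z}(-1)^iq^{-i(3i-1)/2}$. Truncating at $|i|\le t$ gives a fraction with denominator $q^{t(3t+1)/2}$ and a nonzero error $o(q^{-t(3t+1)/2})$, which is impossible for a rational number. So $\lambda_0$ is not an integer, and (14) follows.

*The coefficients of $P$.* Put $\rho=Q^{-1/2}$ and

$$b_j=\frac{{n\brack\delta}}{q-1}\,\rho^{j-\delta}(\beta_j-1),\qquad c_j=\rho b_{j+1}-(1+\rho^2)b_j+\rho b_{j-1}.$$

Then $c_j$ is a fixed positive multiple of $\rho^j\Delta_{j+1}$. So $\sum_jc_jz^j$ is a positive multiple of $z^{d-1}P(\rho z)$. By (3) and formal self-duality, $c_j=c_{n-j}$.

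Let $e_j=b_j-\mathbb Eb_j$. By Lemma 8, $\mathbb E\beta_j$ is a linear combination of $1$ and $Q^j$. Hence $\mathbb Ec_j=0$ for $1\le j\le n-1$, and in this range

$$c_j=\rho e_{j+1}-(1+\rho^2)e_j+\rho e_{j-1}.$$

Lemma 8 also gives $\mathbb Ee_j^2=O\big(\lambda{n\brack\delta}/{n\brack j}\big)$. By (13), the ratio of binomials is exponentially small for $\delta<j<n-\delta$. So whp

$$\sum_{\delta<j<n-\delta}|e_j|\le\sqrt\lambda\,q^{-cn}.$$

Assume this, together with (14) and $d\ge\delta$. Then $b_j=0$ for $j<\delta$, and $b_\delta=X$. Also $|e_{\delta-1}|\le\rho\lambda$ and $e_\delta=X-\lambda+O(\rho^2\lambda)$. Put

$$E=\rho|X-\lambda|+\rho^2\lambda+\sqrt\lambda\,q^{-cn}.$$

Using $c_j=c_{n-j}$ for the terms with $j>n/2$, we obtain

$$c_{\delta-1}=\rho X,\qquad c_\delta=\lambda-X+O(E),\qquad\sum_{\delta<j<n-\delta}|c_j|=O(E),$$

and $c_j=0$ for $j<\delta-1$.

Let $H=\max(\rho X,|X-\lambda|)$. Since $\lambda\le X+|X-\lambda|\le2H/\rho$, (14) gives

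$$E\le(3\rho+nq^{-cn})H=o(H).$$

*The zeros.* If $X=0$, the outer coefficient is $c_\delta\sim\lambda$, and Lemma 9(a) gives RH.

If $X\ge1$, put $\Theta=|X-\lambda|/(\rho X)$. Apply Lemma 9 with $f_0=c_{\delta-1}$, $f_1=c_\delta$ and $g=n/2+1-\delta\to\infty$. For fixed $\varepsilon>0$ and large $n$:

* if $\Theta\le1-\varepsilon$, then RH holds;
* if $\Theta\ge1+\varepsilon$, then exactly two zeros are off the circle, both real (take $t=1/(1+\varepsilon/2)$).

Suppose $\lambda_0<\infty$. For $X\ge1$ the ratio $|X-\lambda|/X$ is bounded away from $0$, since $\lambda_0$ is not a positive integer. So $\Theta\to\infty$, and

$$\Pr(\mathrm{RH})=\Pr(X=0)+o(1)\to e^{-\lambda_0}.$$

Suppose $\lambda_0=\infty$. Then $X/\lambda\to1$ in probability, and

$$\Theta=\frac{|X-\lambda|}{\sqrt\lambda}\cdot\frac{\lambda}{X}\cdot\sqrt{\frac Q\lambda}.$$

By Lemma 6, $\Theta$ converges in law on $[0,\infty]$ to $|G|/\sqrt\sigma$, where $G$ is standard normal. This law has no atom at $1$. Letting $\varepsilon\to0$ gives

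$$\Pr(\mathrm{RH})\to\Pr(|G|<\sqrt\sigma)=\operatorname{erf}\sqrt{\sigma/2}.$$

In both cases the limit agrees with the stated formula, and whp one of the two descriptions of the zeros applies. ∎

**Proof of Corollary 5.** For $m=n$, the number $\mu_j$ has order $q^{n^2/2-(n-j)^2}$. If $\varepsilon\le\theta\le1-\varepsilon$, then for large $n$

$$\delta=n-\lfloor n/\sqrt2\rfloor,\qquad\lambda=q^{\sqrt2\,\theta n+O(1)}.$$

So $\lambda\to\infty$, and $d=\delta$ whp. The ratio $\lambda/Q=q^{(\sqrt2\theta-1)n+O(1)}$ tends to $0$ in the first range of $\theta$ and to $\infty$ in the second. Theorem 4 gives the claims about RH. Finally, $(n-\delta+1)^2>n^2/2+1$ for large $n$, so Theorem 3 allows no smaller distance. ∎
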